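\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\val}{val}

\title{Unextendible Triplets of Mutually Unbiased Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\C^d$ contains a triplet of mutually unbiased bases (MUBs) to which no vector is unbiased, whenever $d$ is even and not divisible by 8, or $d>3$ is a prime congruent to 3 modulo 4. Three is the smallest possible size of such a system, and examples were known only in finitely many dimensions.

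In every dimension $d\equiv 2 \pmod 4$, we show that the triplets given by Zauner's construction have this property for almost all values of the parameters. The prime case confirms a conjecture of Grassl, McNulty, Mi\v{s}ta and Paterek. The proofs use valuations on $\C$ and require no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

Two quantum measurements are complementary if certainty about the outcome of one makes all outcomes of the other equally likely. Mutually unbiased bases (MUBs) are the finite-dimensional form of this notion. They are used in state tomography, cryptography and entanglement detection (see the surveys \cite{durt,MW}).

\medskip

A unit vector $v\in\C^d$ is \emph{unbiased} to an orthonormal basis $X$ if $|\langle e,v\rangle|^2=1/d$ for all $e\in X$. A system of orthonormal bases is \emph{mutually unbiased} if the vectors of each basis are unbiased to all the other bases. Such a system has at most $d+1$ members, and this bound is attained when $d$ is a prime power.

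\medskip

Zauner \cite{Za} conjectured that the maximum in dimension 6 is three. Matolcsi, Matszangosz, Varga and Weiner \cite{MMVW} proposed to prove this in two steps. The first is to describe all MUB-triplets, which they conjectured to arise from a construction of Zauner. The second is to show that none of these triplets can be extended. Dimension 6 has since been settled by computer-assisted proofs \cite{OAI,CWT}. Those proofs concern a single dimension, whereas Zauner's construction works in every even dimension. Here we take up the second step for general $d$, in the following strong form introduced in \cite{MBGW}.

\begin{definition}
A system of MUBs is \emph{strongly unextendible} if no unit vector is unbiased to all of its members.
\end{definition}

Any two orthonormal bases have a common unbiased vector \cite{IW}, so a strongly unextendible system has at least three members. Grassl \cite{Gr} found strongly unextendible triplets in dimension 6. Grassl, McNulty, Mi\v{s}ta and Paterek \cite{GMMP} found small unextendible systems in dimensions up to 16 by computer algebra. They conjectured that the eigenbases of the shift operator, the clock operator and their product are strongly unextendible in every even dimension. They also conjectured that strongly unextendible triplets exist in every prime dimension $p\equiv 3\pmod 4$, $p>3$.

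More recently, Sun \cite{Sun} showed that all triplets of Zauner's type in dimension 6 are strongly unextendible. Yang, Liu, Li and Deng \cite{YLLD} proved the same by computer for the product triplets and the triplets containing the Fourier pair in dimension 10. In the infinite families of strongly unextendible systems due to Sz\'ant\'o \cite{Szanto} and to Jedwab and Yen \cite{JY}, the number of bases grows linearly with $d$. To our knowledge, no family of bounded size has been proved strongly unextendible in infinitely many dimensions. Our main result provides such families of the least possible size.

\begin{theorem}\label{main}
There exists a strongly unextendible MUB-triplet in $\C^d$ in each of the following cases:
\begin{itemize}
\item[(i)] $d\equiv 2\pmod 4$;
\item[(ii)] $d\equiv 4\pmod 8$;
\item[(iii)] $d>3$ is a prime and $d\equiv 3\pmod 4$.
\end{itemize}
In case {\rm (i)}, every triplet given by Zauner's construction is strongly unextendible, provided that its $d/2$ phase parameters avoid a closed set of measure zero.
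\end{theorem}

Part (iii) confirms the second conjecture above. Parts (i) and (ii) give the existence statement predicted by the first conjecture when $8\nmid d$, but they do not decide it for the particular triplet named there. We also stress that the theorem gives no upper bound on the maximal number of MUBs, since a large system need not contain any of our triplets.

\medskip

In Section \ref{sec2} we prove an integrality result for vectors unbiased to a pair of bases with generic phase parameters. In Section \ref{sec3} we deduce parts (i) and (ii). In Section \ref{sec4} we prove a $p$-adic integrality result for the Fourier pair and deduce part (iii).

The same idea underlies both arguments. The cyclic Latin square of even order has no transversal, by a parity argument going back to Euler. Such arguments seem useless for MUBs, because the coordinates of an unbiased vector are arbitrary complex numbers. We show that the relevant quantities nevertheless lie in a suitable valuation ring. After reduction they can be treated by congruences.

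\section{Pairs of MUBs with generic phases}\label{sec2}

Inner products are linear in the second variable. We identify an orthonormal basis with the unitary matrix having its vectors as columns. A vector $v$ is \emph{flat} in the basis $X$ if all entries of $X^{-1}v$ have modulus 1. Equivalently, $v/\sqrt d$ is a unit vector unbiased to $X$.

\medskip

Let $\T$ be the unit circle. We call $q=(q_1,\dots,q_N)\in\T^N$ \emph{generic} if its coordinates are algebraically independent over $\Q$. Almost every $q$ is generic. An explicit example is $q_k=\exp(i\,2^{k/N})$, by the Lindemann--Weierstrass theorem. We now attach a valuation on $\C$ to a fixed generic $q$.

\medskip

Order the group $\Q^N$ lexicographically. Let $\K$ be the field of Hahn series $\sum_{\gamma\in\Q^N}c_\gamma t^\gamma$ with complex coefficients and well-ordered support. This field is algebraically closed \cite{ML}. The valuation $\val z$ of a nonzero series $z$ is the least element of its support. Write $t_k$ for the monomial whose exponent is the $k$th standard basis vector of $\Q^N$.

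There is a field embedding $\iota:\C\to\K$ that fixes all algebraic numbers and satisfies $\iota(q_k)=t_k$. To obtain it, extend $q$ to a transcendence basis of $\C$ over $\overline\Q$, send the additional elements to algebraically independent constants, and use that $\K$ is algebraically closed. For $z\in\C$ we write $\val z=\val\iota(z)$, and we set
\[
\Oc=\{z\in\C:\ \val z\ge 0\},\qquad \rho(z)=\text{the constant term of }\iota(z)\quad(z\in\Oc).
\]
Then $\Oc$ is a valuation ring, and hence integrally closed in $\C$. The map $\rho:\Oc\to\C$ is a ring homomorphism that fixes the algebraic numbers. The embedding $\iota$ need not respect complex conjugation, and we will only apply it to algebraic identities.

\medskip

Let $X$ and $Y$ be unitary matrices whose entries are Laurent polynomials in $q_1,\dots,q_N$ with algebraic coefficients. Since $\overline{q_k}=q_k^{-1}$, the entries of $X^{-1}$ and $Y^{-1}$ are of the same kind. Put
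\[
\Delta_k=q_k\frac{\partial Y}{\partial q_k}\,Y^{-1}-q_k\frac{\partial X}{\partial q_k}\,X^{-1}.
\]

\begin{proposition}\label{integer}
Let $q$ be generic, and let $v$ be flat in both $X$ and $Y$. Write $\xi=X^{-1}v$ and $\eta=Y^{-1}v$. Then the following hold.
\begin{itemize}
\item[(a)] The multisets $\{\val\xi_1,\dots,\val\xi_d\}$ and $\{\val\eta_1,\dots,\val\eta_d\}$ coincide modulo $\Z^N$.
\item[(b)] We have $\langle v,\Delta_kv\rangle\in\Oc$, and $\rho(\langle v,\Delta_kv\rangle)$ is the $k$th coordinate of $\sum_j\val\xi_j-\sum_j\val\eta_j$.
\end{itemize}
In particular, $\rho(\langle v,\Delta_kv\rangle)$ is an integer.
\end{proposition}

\begin{proof}
Let $u$ be the row vector $v^*$. Flatness gives $uX=(1/\xi_1,\dots,1/\xi_d)$ and $uY=(1/\eta_1,\dots,1/\eta_d)$. We apply $\iota$ to all these objects and keep the same notation. Then for every column vector $z\in\K^d$,
\begin{equation}\label{crit}
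\sum_{j=1}^d\frac{(X^{-1}z)_j}{\xi_j}=uz=\sum_{j=1}^d\frac{(Y^{-1}z)_j}{\eta_j}.
\end{equation}

Let $C$ be a coset of $\Z^N$ in $\Q^N$. For a series $s$, let $s^C$ be the sum of its terms with exponents in $C$. This operation commutes with multiplication by Laurent polynomials in $t_1,\dots,t_N$. Hence $X^{-1}v^C=\xi^C$ and $Y^{-1}v^C=\eta^C$, and \eqref{crit} with $z=v^C$ reads
\[
\sum_j \xi_j^C/\xi_j=\sum_j\eta_j^C/\eta_j .
\]
For $s\ne0$, the quotient $s^C/s$ has nonnegative valuation. Its constant term is 1 if $\val s\in C$, and 0 otherwise. Comparing constant terms, we see that $C$ contains equally many members of the two multisets. This proves (a).

\medskip

For (b), consider the derivation $D_k\big(\sum c_\gamma t^\gamma\big)=\sum\gamma_kc_\gamma t^\gamma$ of $\K$. On the entries of $X$ and $Y$ it acts as $q_k\,\partial/\partial q_k$. Differentiating $v=X\xi$ gives $D_kv=X\,D_k\xi+(D_kX)X^{-1}v$, and similarly for $Y$. Therefore \eqref{crit} with $z=D_kv$ yields
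\[
\sum_j\frac{D_k\xi_j}{\xi_j}-\sum_j\frac{D_k\eta_j}{\eta_j}=u\,\Delta_k\,v .
\]
For $s\neq0$, the quotient $D_ks/s$ has nonnegative valuation, and its constant term is the $k$th coordinate of $\val s$. This proves (b). The last assertion follows from (a) and (b).
\end{proof}

\begin{remark}
Equation \eqref{crit} says that $v$ is a critical point of the function $\prod_j\xi_j/\prod_j\eta_j$. This description of unbiasedness is known; see Bondal and Zhdanovskiy \cite{BZ} and \cite[Proposition 4.1]{Sun}. Studying critical points over a field of series is a standard device of tropical geometry. The point of Proposition \ref{integer} is that it needs no information on the minors of $X^{-1}Y$, nor on whether the set of unbiased vectors is finite.
\end{remark}

\section{MUB-triplets in even dimensions}\label{sec3}

Throughout this section $n$ is odd and $\omega=e^{2\pi i/n}$. We begin with $d=2n$ and recall Zauner's construction \cite{Za,Sz} in convenient coordinates.

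\medskip

Write the vectors of $\C^{2n}$ as pairs $v=(v_0,v_1)$ of functions on $\Z_n$. For $k\in\Z_n$ put $\varphi_k(j)=\omega^{jk}/\sqrt n$ and $\hat v_r(k)=\langle\varphi_k,v_r\rangle$. Let $X$ be the standard basis. For $q=(q_k)_{k\in\Z_n}\in\T^n$, let $Y_q$ be the orthonormal basis
\[
\tfrac1{\sqrt2}\,(\varphi_k,\ \pm q_k\varphi_k)\qquad(k\in\Z_n),
\]
which is unbiased to $X$. For $n=3$ these pairs form the familiar Fourier family. The translation $(\tau v)_r(j)=v_r(j-1)$ permutes $X$, and it multiplies $\hat v_r(k)$ by $\omega^{-k}$. Hence it preserves flatness in both bases.

\begin{definition}
A \emph{Zauner triplet} is an MUB-triplet $(X,Y_q,Z)$ such that $\tau$ permutes the vectors of $Z$ up to phase factors.
\end{definition}

A vector $v$ is flat in $Y_q$ if and only if $|\hat v_0(k)\pm\overline{q_k}\,\hat v_1(k)|^2=2$ for all $k$ and both signs. Equivalently, there are real numbers $\beta_k$ and phases $\lambda_k\in\T$ with
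\begin{equation}\label{angles}
\big(\hat v_0(k),\ \overline{q_k}\,\hat v_1(k)\big)=\sqrt2\,\lambda_k\Big(\cos\frac{\beta_k}2,\ i\sin\frac{\beta_k}2\Big).
\end{equation}
We call the $\beta_k$ the \emph{angles} of $v$. For such a vector $\langle\tau^av,v\rangle=2\sum_k\omega^{ak}$, so its $n$ translates are pairwise orthogonal. Thus the third basis of a Zauner triplet consists of two full orbits of $\tau$. In other words, it is a complex Hadamard matrix with four circulant blocks, divided by $\sqrt{2n}$.

The following fact is known (see \cite[Theorem 6.1]{Sun}). We include the short proof, which uses the classical mate of a Golay pair.

\begin{lemma}\label{exist}
For every $q\in\T^n$ there is a Zauner triplet $(X,Y_q,Z)$.
\end{lemma}

\begin{proof}
By \cite{IW}, there is a vector $x$ that is flat in both $X$ and $Y_q$. Define $x'$ by $x'_0(j)=\overline{x_1(-j)}$ and $x'_1(j)=-\overline{x_0(-j)}$. Then $x'$ is flat in $X$, and
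\[
\big(\hat x'_0(k),\hat x'_1(k)\big)=\big(\overline{\hat x_1(k)},-\overline{\hat x_0(k)}\big).
\]
This formula shows that $x'$ is flat in $Y_q$, and that $x'$ is orthogonal to every translate of $x$. The translates of $x/\sqrt{2n}$ and $x'/\sqrt{2n}$ form the required basis $Z$.
\end{proof}

We can now prove the key statement. It excludes a vector that is unbiased to even one of the two orbits.

\begin{proposition}\label{euler}
Let $n$ be odd and $q\in\T^n$ generic. If $x$ and $v$ are both flat in $X$ and in $Y_q$, then
\[
\sum_{a\in\Z_n}|\langle\tau^ax,v\rangle|^2\ne 2n^2 .
\]
\end{proposition}

\begin{proof}
Let $\alpha_k$ be the angles of $x$ and $\beta_k$ the angles of $v$. Put
\[
a_k=\cos\alpha_k,\qquad b_k=\cos\beta_k,\qquad c_k=\cos(\alpha_k-\beta_k).
\]
These numbers satisfy the trigonometric identity
\begin{equation}\label{cubic}
a_k^2+b_k^2+c_k^2-2a_kb_kc_k=1 .
\end{equation}
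By \eqref{angles} we have $|\hat v_1(k)|^2=1-b_k$. Flatness in $X$ gives $\sum_k|\hat v_1(k)|^2=n$, so $\sum_kb_k=0$. In the same way $\sum_ka_k=0$. By \eqref{angles} and Parseval's identity,
\[
\sum_{a\in\Z_n}|\langle\tau^ax,v\rangle|^2=4n\sum_k\cos^2\frac{\alpha_k-\beta_k}{2}=2n^2+2n\sum_kc_k .
\]
Suppose, for a contradiction, that $\sum_kc_k=0$.

\medskip

We apply Proposition \ref{integer} to the pair $(X,Y_q)$. Here $\Delta_k$ is the orthogonal projection onto the vector $(0,\varphi_k)$, so $\langle v,\Delta_kv\rangle=1-b_k$. Hence $b_k\in\Oc$ and $\rho(b_k)\in\Z$, and the same holds for $a_k$. By \eqref{cubic}, $c_k$ is a root of a monic quadratic polynomial over $\Oc$, so $c_k\in\Oc$. Applying $\rho$ to \eqref{cubic} shows that $\rho(c_k)$ is an algebraic integer.

\medskip

Now sum \eqref{cubic} over $k$. Since $\sum_ka_k=0$, we have $\sum_ka_k^2=-2\sum_{k<l}a_ka_l$, and similarly for $b$ and $c$. We obtain
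\[
\frac n2=-\sum_{k<l}(a_ka_l+b_kb_l+c_kc_l)-\sum_ka_kb_kc_k .
\]
The map $\rho$ fixes the left side and sends the right side to an algebraic integer. This is impossible, because $n$ is odd.
\end{proof}

\begin{corollary}\label{zauner}
For every odd $n$ there is a closed set $\mathcal N\subset\T^n$ of measure zero, containing no generic point, such that every Zauner triplet $(X,Y_q,Z)$ with $q\notin\mathcal N$ is strongly unextendible.
\end{corollary}

\begin{proof}
Let $\mathcal N$ be the set of those $q$ for which there exist vectors $x,v$, flat in $X$ and $Y_q$, with $\sum_a|\langle\tau^ax,v\rangle|^2=2n^2$. It is the projection of a compact set, so it is closed. By Proposition \ref{euler} it contains no generic point, so it has measure zero.

Suppose that $v/\sqrt{2n}$ is unbiased to all three members of a Zauner triplet, and take $x/\sqrt{2n}\in Z$. All translates of this vector belong to $Z$ up to phases. Hence $|\langle\tau^ax,v\rangle|^2=2n$ for every $a$, and so $q\in\mathcal N$.
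\end{proof}

Together with Lemma \ref{exist}, this proves part (i) and the last assertion of Theorem \ref{main}.

\begin{remark}
The complement of $\mathcal N$ is open and dense, so the phases $q_k$ can also be chosen to be roots of unity. The triplet of the first conjecture in \cite{GMMP} is a Zauner triplet with $q=(1,\dots,1)$. Our argument does not determine whether this point lies in $\mathcal N$.
\end{remark}

We turn to $d=4n$. Here we use the construction of Wocjan and Beth \cite{WB} for the Latin square of order 2, combined with a triplet in $\C^n$ and with free phases inserted.

\medskip

Fix an MUB-triplet $(e_r),(f_r),(g_r)$ in $\C^n$ with algebraic entries. Since $n$ is odd, we may take the standard basis, the Fourier basis, and the basis $g_r(j)=\omega^{j^2+rj}/\sqrt n$. Write $\C^{4n}=\C^4\otimes\C^n$, where $\C^4$ has the orthonormal basis $|a,b\rangle$ with $a,b\in\Z_2$. Given $4n$ phases $q_{a,r}$ and $q'_{b,r}$, define three orthonormal bases by
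\begin{equation}\label{klein}
\begin{aligned}
X&:\quad \tfrac1{\sqrt2}\big(|a,0\rangle\pm q_{a,r}|a,1\rangle\big)\otimes e_r,\\
Y&:\quad \tfrac1{\sqrt2}\big(|0,b\rangle\pm q'_{b,r}|1,b\rangle\big)\otimes f_r,\\
Z&:\quad \tfrac1{\sqrt2}\big(|0,c\rangle\pm |1,c+1\rangle\big)\otimes g_r,
\end{aligned}
\end{equation}
where $a,b,c\in\Z_2$ and $r\in\Z_n$. For two vectors from different bases, the first tensor factors have exactly one $|a,b\rangle$ in common. Hence $(X,Y,Z)$ is an MUB-triplet.

\begin{proposition}\label{four}
If $n$ is odd and $(q,q')\in\T^{4n}$ is generic, then the triplet \eqref{klein} is strongly unextendible.
\end{proposition}

\begin{proof}
Suppose that $v=\sum_{a,b}|a,b\rangle\otimes v_{ab}$ is flat in all three bases, and put $\nu_{ab}=\|v_{ab}\|^2$. Flatness in $X$, $Y$ and $Z$ gives, respectively,
\[
\nu_{01}+\nu_{00}=2n,\qquad \nu_{01}+\nu_{11}=2n,\qquad \nu_{01}+\nu_{10}=2n .
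\]
Since $\sum\nu_{ab}=4n$, it follows that $\nu_{01}=n$.

\medskip

We apply Proposition \ref{integer} to the pair $(X,Y)$. The operator $\Delta$ belonging to the variable $q_{a,r}$ is minus the projection onto $|a,1\rangle\otimes e_r$. Hence the number $m_{a,r}=|\langle e_r,v_{a1}\rangle|^2$ lies in $\Oc$. Let $\xi^+$ and $\xi^-$ be the two coordinates of $v$ in $X$ with indices $a,r$. Then
\[
2m_{a,r}=|\xi^+-\xi^-|^2=2-\frac{\xi^+}{\xi^-}-\frac{\xi^-}{\xi^+}.
\]
If $\val\xi^+\neq\val\xi^-$, the right side would have negative valuation. Therefore $\val\xi^+=\val\xi^-$. The same argument with the variables $q'_{b,r}$ shows that the coordinates $\eta^+,\eta^-$ of $v$ in $Y$ also have equal valuations in pairs.

Thus each of the two multisets in Proposition \ref{integer}(a) is the double of a multiset of size $2n$, and these smaller multisets coincide modulo $\Z^{4n}$. Consequently $\sum_j\val\xi_j-\sum_j\val\eta_j\in2\Z^{4n}$. By Proposition \ref{integer}(b), every $\rho(m_{a,r})$ is an even integer. But then
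\[
n=\rho(\nu_{01})=\sum_r\rho(m_{0,r})
\]
is even, a contradiction.
\end{proof}

This proves part (ii) of Theorem \ref{main}.

\section{MUB-triplets in prime dimensions}\label{sec4}

In this section $p$ is an odd prime, $\zeta=e^{2\pi i/p}$, and vectors are functions on $\Z_p$. A function $x$ is \emph{biunimodular} if it is flat in both the standard basis and the Fourier basis. Equivalently, $|x(j)|=1$ for all $j$ and
\begin{equation}\label{auto}
\sum_{j\in\Z_p}x(j+a)\overline{x(j)}=0\qquad(a\ne0).
\end{equation}

Haagerup \cite{Ha} proved that there are only finitely many such functions with $x(0)=1$, so the Fourier pair offers no parameters to make generic. We use a $p$-adic valuation instead. Proposition \ref{padic} below is a $p$-adic refinement of Haagerup's argument. The idea of reducing complex solutions of such equations modulo a prime above $p$ appears in the work of Bir\'o \cite{Bi} on a problem of Cohn.

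\medskip

By Chevalley's extension theorem, there is a valuation ring $\Rc$ with field of fractions $\C$ whose maximal ideal $\mf$ contains $p$. Its residue field $\kappa$ has characteristic $p$, so $\zeta\equiv1\pmod\mf$. Choose $\ep$ with $\ep^2=\zeta-1$; then $\ep\in\mf$. From $p=\prod_{k=1}^{p-1}(1-\zeta^k)$ we obtain
\begin{equation}\label{wilson}
p/\ep^{2p-2}\equiv(p-1)!\equiv-1\pmod\mf .
\end{equation}

The function $w(j)=(\zeta^j-1)/\ep$ takes $p$ distinct values, so $1,w,\dots,w^{p-1}$ is a basis of the space of functions on $\Z_p$. Let $\Lambda$ be the $\Rc$-span of this basis. We also define
\[
(\nabla x)(j)=\frac{x(j+1)-x(j)}{\ep},\qquad I(x)=\frac{\ep^{p-1}}p\sum_{j\in\Z_p}x(j).
\]
For $A\in\kappa[w]/(w^p)$, let $A^{(m)}$ denote its $m$th derivative and $\int A$ its coefficient of $w^{p-1}$.

\begin{lemma}\label{lattice}
The module $\Lambda$ is a ring, and $\Lambda/\mf\Lambda=\kappa[w]/(w^p)$. The operator $\nabla$ preserves $\Lambda$ and reduces to $d/dw$. The functional $I$ maps $\Lambda$ into $\Rc$ and reduces to $\int$.
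\end{lemma}

\begin{proof}
The relation $(1+\ep w)^p=1$ gives $w^p=-\sum_{k=1}^{p-1}\binom pk\ep^{k-p}w^k$. By \eqref{wilson} this lies in $\mf\Lambda$, which proves the first claim. Next, $w(j+1)=w(j)+\ep(1+\ep w(j))$, so $\nabla w^k\equiv kw^{k-1}\pmod{\mf\Lambda}$. Finally, for $0\le k\le p-1$ we have $\sum_j(\zeta^j-1)^k=(-1)^kp$, and therefore $I(w^k)=(-\ep)^{p-1-k}$.
\end{proof}

\begin{proposition}\label{padic}
Let $x$ be biunimodular with $x(0)=1$. Then $x$ and $\overline x$ belong to $\Lambda$. Their reductions $A$ and $B$ modulo $\mf\Lambda$ satisfy $A(0)=B(0)=1$ and
\begin{equation}\label{reduced}
\int B\,A^{(m)}=\begin{cases}0,&0\le m\le p-2,\\ 1,&m=p-1.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Expanding $\nabla^m$ and using \eqref{auto}, we get
\begin{equation}\label{exact}
I(\overline x\,\nabla^mx)=(-\ep)^{p-1-m}\qquad(0\le m\le p-1).
\end{equation}
Since $\Rc$ is a valuation ring, there are scalars $\lambda,\mu$ such that $\lambda x$ and $\mu\overline x$ lie in $\Lambda\setminus\mf\Lambda$. Let $A$ and $B$ be their reductions, viewed as nonzero polynomials of degree less than $p$. The product of $\lambda x$ and $\mu\overline x$ is the constant $\lambda\mu$, so $\lambda\mu\in\Rc$.

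Suppose that $\lambda\mu\in\mf$. Then $AB\equiv0\pmod{w^p}$, and \eqref{exact} gives $\int BA^{(m)}=0$ for all $m\le p-1$. Let $r=\deg A$. Since $r<p$, the derivatives $A,A',\dots,A^{(r)}$ span all polynomials of degree at most $r$. Hence $\int Bw^k=0$ for $0\le k\le r$, which means that $\deg B\le p-2-r$. But then $AB$ is a nonzero polynomial of degree at most $p-2$, a contradiction.

Therefore $\lambda\mu$ is a unit. Since $w(0)=0$, the constant coefficients of $\lambda x$ and $\mu\overline x$ are $\lambda$ and $\mu$. So both scalars lie in $\Rc$, both are units, and we may take $\lambda=\mu=1$. Now \eqref{reduced} is the reduction of \eqref{exact}.
\end{proof}

From now on let $p\equiv3\pmod4$. Let $\chi$ be the Legendre symbol, let $\delta$ be the indicator function of $0$, and put $h=\chi+\delta$. Then $h$ takes the values $\pm1$. Since $\chi(-1)=-1$, we have $\sum_jh(j+a)h(j)=-1$ for $a\neq0$. It follows that
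\[
f=\frac{1+i\sqrt p\,h}{1+i\sqrt p}
\]
satisfies \eqref{auto}. This is the biunimodular function of Bj\"orck \cite{Bj}. Consequently the standard basis, the Fourier basis, and the basis
\begin{equation}\label{bjorck}
\big(f(j)\,\zeta^{jk}/\sqrt p\,\big)_{j\in\Z_p}\qquad(k\in\Z_p)
\end{equation}
form an MUB-triplet. What makes this triplet tractable is that $f$ has a very simple reduction.

\begin{lemma}\label{freduced}
The reductions of $f$ and $\overline f$ are $1+\gamma w^{p-1}$ and $1-\gamma w^{p-1}$, where $\gamma\in\kappa$ satisfies $\gamma^2=1$.
\end{lemma}

\begin{proof}
Gauss's formula gives $i\sqrt p\,\chi=\sum_{l=1}^{p-1}\chi(l)(1+\ep w)^l$. This lies in $\ep\Lambda$, because $\sum_l\chi(l)=0$. Furthermore,
\[
\delta=\frac1p\sum_{l=0}^{p-1}(1+\ep w)^l=\frac1p\sum_{k=1}^{p}\binom pk(\ep w)^{k-1}\ \in\ \frac{\ep^{p-1}}p\,w^{p-1}+\Lambda .
\]
We have $i\sqrt p\in\mf$, and the square of $i\sqrt p\,\ep^{p-1}/p$ is congruent to 1 by \eqref{wilson}. This gives the reduction of $f$. The reduction of $\overline f=1/f$ is its inverse.
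\end{proof}

\begin{proposition}\label{prime}
If $p\equiv3\pmod4$ and $p>3$, then the triplet formed by the standard basis, the Fourier basis and the basis \eqref{bjorck} is strongly unextendible.
\end{proposition}

\begin{proof}
Suppose that $x$ is flat in all three bases, normalized by $x(0)=1$. Then both $x$ and $x\overline f$ are biunimodular. Let $A=\sum a_kw^k$ and $B=\sum b_kw^k$ be the reductions of $x$ and $\overline x$, so that $a_0=b_0=1$. By Lemma \ref{freduced}, the reductions of $x\overline f$ and $\overline xf$ are $A-\gamma w^{p-1}$ and $B+\gamma w^{p-1}$. Both pairs satisfy \eqref{reduced}.

We subtract the two systems of equations, using that $(w^{p-1})^{(m)}=(-1)^mm!\,w^{p-1-m}$ in characteristic $p$. After division by $\gamma\,m!$ we obtain
\begin{equation}\label{diff}
b_m=(-1)^ma_m\quad(0\le m\le p-2),\qquad a_{p-1}-b_{p-1}=\gamma .
\end{equation}
Since $A^{(p-1)}=-a_{p-1}$, the case $m=p-1$ of \eqref{reduced} gives
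\begin{equation}\label{top}
a_{p-1}b_{p-1}=-1 .
\end{equation}

Let $r$ be the largest index with $r\le p-2$ and $a_r\neq0$. It exists because $a_0=1$. Then $A^{(r)}=r!\,\big(a_r+(-1)^ra_{p-1}w^{p-1-r}\big)$. The case $m=r$ of \eqref{reduced}, together with \eqref{diff}, gives
\[
0=a_rb_{p-1}+(-1)^ra_{p-1}b_r=a_r\,(a_{p-1}+b_{p-1}).
\]
Hence $a_{p-1}+b_{p-1}=0$. By \eqref{diff} and \eqref{top},
\[
0=(a_{p-1}+b_{p-1})^2=\gamma^2+4a_{p-1}b_{p-1}=-3
\]
in $\kappa$. This is impossible for $p>3$.
\end{proof}

This completes the proof of Theorem \ref{main}. The exception $p=3$ is necessary, since every MUB-triplet in dimensions 3 and 5 extends to a complete system \cite{BWB}. The dimensions divisible by 8, and the odd dimensions outside case (iii), are not covered by our arguments.

\end{document}
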